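\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\tr}{\mathop{\rm tr}}

\title{Unbounded entropy in spacetimes connected to de~Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In more than four dimensions, stable flux compactifications can have
more entropy than de~Sitter space.  Because they differ from it in
topology and flux, one may hope that they belong to a separate sector.
We show that they need not.  In a fixed gauge theory with monopoles,
the Cauchy data of empty de~Sitter space can be smoothly deformed,
through asymptotically de~Sitter spacetimes, into universes where an
eternal observer has a perturbatively stable horizon of arbitrarily
large area.  We also prove that gravity with a $q$-form field has
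nonsingular solutions in which an observer begins in de~Sitter space
and ends in such a compactification.  Thus, unless the matter content
is restricted, a class of spacetimes that contains de~Sitter space and
is closed under deformations obeys no bound on observable entropy.
\end{abstract}

\section{Introduction}
\label{intro}

The horizon of de~Sitter space carries a finite entropy $N$, which is
set by the cosmological constant $\Lambda$~\cite{GibHaw77}.  Banks and
Fischler took this to mean that quantum gravity with $\Lambda>0$ has
only $e^N$ states~\cite{Ban00,Fis00}.  If so, no observer in any
spacetime described by the theory can have access to an entropy greater
than $N$.  Bousso conjectured that this ``$N$-bound'' holds in every
universe with the given cosmological constant~\cite{Bou00}.

For $D>4$ the conjecture was disproved by Bousso, DeWolfe and
Myers~\cite{BDM}.  They found perturbatively stable products
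(A)dS$_p\times S^q$, supported by flux, whose horizons are arbitrarily
large.  However, they left a natural way out.  The products appeared to
be inaccessible from asymptotically de~Sitter spacetimes by smooth
deformations of Cauchy data.  There might then be a smaller class
$\cC(N)$ that contains the asymptotically de~Sitter spacetimes, is
closed under deformations, and respects the bound.  They suggested that
the fluxes, together with $\Lambda$, might label such a class, and they
posed the problem of constructing it or proving that it does not exist.

In this paper we solve this problem for $D>4$: the class does not
exist, and fixing the topology and the fluxes does not restore it.  Our
main result concerns gravity coupled to an $SU(2)$ gauge field, an
adjoint Higgs field, a neutral scalar and dust.  All couplings are held
fixed, and $\Lambda$ may take any sufficiently small positive value.

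{\em For every $D\geq5$ and every number $S_*$, there is a smooth path
of Cauchy data on $S^{D-1}$ which begins with empty de~Sitter space.
Every spacetime along the path contains an observer whose future is
exactly de~Sitter.  The last one also contains an observer who lives
forever in a perturbatively stable static region, behind an event
horizon of entropy greater than $S_*$.}

The curvatures and energy densities of these data can be bounded
independently of $S_*$.  The neutral scalar is needed only to make the
entropy unbounded at fixed couplings; without it we still obtain
$S\gtrsim N^{1+(D-4)/(2D-4)}$.  Nor is the starting point special.  The
same entropies can be reached from any closed, nowhere contracting
slice on which the dust is absent or at rest.

One might reply that a path of Cauchy data is not a physical process,
or that the theory of Ref.~\cite{BDM} has no monopoles.  Our second
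result addresses both points.  It uses only the metric and a $q$-form
field strength.

{\em For $p\geq3$, every stable dS$_p\times S^q$ solution is the final
state of a geodesically complete cosmology with bounded curvature, in
which each comoving observer begins in empty dS$_D$.  It is also joined,
by a smooth path of Cauchy data, to a universe that is asymptotically
dS$_D$ in both directions of time.}

Several earlier works bear on these results.  Giddings and Myers
studied quantum transitions between the two kinds of vacua, and noted
that either may have the larger entropy~\cite{GidMye04}.  The unstable
products are known to decompactify or to roll to the stable
ones~\cite{ConKof04,KriPab05,CorEas21}; our cosmologies join these two
behaviors through a bounce.  Carroll, Johnson and Randall constructed
numerical solutions in which horizons separate an asymptotically dS$_D$
region from an open universe evolving to dS$_p\times S^q$~\cite{CJR}.
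Their solutions already point to a difficulty for $\cC(N)$ when flux is
present; they did not pursue closed, bouncing universes.  Very large
entropies at quantized flux were found on products of
two-spheres~\cite{BroDah14}.  None of this concerns the sector of
de~Sitter space itself, which has no flux.  The closest work there is
that of Blanco-Pillado, Ramadhan and Shlaer~\cite{BlaRam10}.  They used
a smooth $SU(2)$ monopole to end a six-dimensional compactification of
unit flux on a bubble of nothing, found the solutions numerically, and
observed that the de~Sitter ones are not topologically distinct from
dS$_6$.  We borrow their idea of unwinding the flux.  What we add is an
exact solution of the constraints, for any flux number, along an entire
path to de~Sitter space.

In Sec.~\ref{ClassSec} we state the conditions on $\cC(N)$.  In
Sec.~\ref{ProductSec} we review the product solutions and embed them in
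the non-abelian theory, and in Sec.~\ref{StableSec} we check that they
remain stable there.

In Sec.~\ref{DeformSec} we construct the deformations, and in
Sec.~\ref{EvolveSec} the cosmologies.

In Sec.~\ref{EntropySec} we compute the entropy, which completes the
proof of both results.  Their scope is discussed in
Sec.~\ref{ConclSec}.

\section{Classes of $\Lambda>0$ spacetimes}
\label{ClassSec}

We use Planck units, and $\Lambda$ denotes the lowest vacuum energy of
the $D$-dimensional theory.  The corresponding de~Sitter space, dS$_D$,
has radius and entropy
\begin{equation}
L^2=\frac{(D-1)(D-2)}{2\Lambda}\,,\qquad
N=\frac14\,\Omega_{D-2}L^{D-2}\,,
\end{equation}
where $\Omega_k$ is the area of the unit $k$-sphere.

An experiment performed between two events on a worldline has access to
their causal diamond, the part of the future of the first that lies in
the past of the second.  Following Ref.~\cite{BDM}, we say that a
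spacetime is in $\mathbf{dS^+}$ if it contains an eventually geodesic
worldline whose diamonds approach the static patch of dS$_D$ as their
starting time and duration go to infinity.  The time-reversed condition
defines $\mathbf{dS^-}$, and $\mathbf{dS^\pm}$ is the intersection of
the two sets.  The conditions proposed in Ref.~\cite{BDM} are these:
\begin{enumerate}
\item $\cC(N)$ contains $\mathbf{dS^+}$.
\item A smooth deformation of Cauchy data never leads out of $\cC(N)$.
\item The observable entropy is at most $N$ throughout $\cC(N)$.
\end{enumerate}

The first condition may seem too generous, since $\mathbf{dS^+}$
includes spacetimes of many topologies and fluxes.  Let us therefore
define a much smaller set.  We denote by $\cC_0$ the spacetimes that
can be reached from a Cauchy surface of dS$_D$ along a smooth path of
data, all of whose developments lie in $\mathbf{dS^+}$.  Their spatial
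sections are spheres and carry no flux.  A class contains $\cC_0$ if it
obeys the first condition.  It also contains $\cC_0$ if it obeys the
second and includes dS$_D$ itself.  Our main result is that $\cC_0$
already violates the third.

We shall count entropy as conservatively as in Ref.~\cite{BDM}.  We
include only a quarter of the area of an observer's future event
horizon.  We do so only when the observer's surroundings coincide with,
or converge to, a perturbatively stable static solution.

\section{Product spacetimes}
\label{ProductSec}

\subsection{Abelian flux}

The action of Ref.~\cite{BDM}, in $D=p+q$ dimensions, is
\begin{equation}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,
\Big(R-2\Lambda-\frac1{2\,q!}F_q^2\Big)\,.
\label{action1}
\end{equation}
We assume $p\geq3$ and $q\geq2$, and abbreviate
\begin{equation}
n=p-1\,,\qquad \lambda=\frac{2\Lambda}{D-2}\,.
\end{equation}
Let $F_q$ be $Q$ times the volume form of a unit $S^q$.  If the sphere
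has radius $b$, the field strength is $c=Q/b^q$, and we set
\begin{equation}
\cF(b)=\frac{c^2}{4\Lambda}=\frac{Q^2}{4\Lambda b^{2q}}\,.
\label{Fdef}
\end{equation}
The product of this sphere with a dS$_p$ of radius $\ell$ is a solution
when
\begin{equation}
\frac n{\ell^2}=\lambda\,[1-(q-1)\cF]\,,\qquad
\frac{q-1}{b^2}=\lambda\,[1+n\cF]\,.
\label{radii}
\end{equation}
We are interested in the range
\begin{equation}
\cF_s<\cF<\cF_m\,,\qquad
\cF_s=\frac1{n(q-1)}\,,\qquad \cF_m=\frac1{q-1}\,.
\label{window}
\end{equation}
At its upper end $\ell$ diverges while $b$ has a positive limit.
Eliminating $b$ gives
\begin{equation}
Q^2=4\Lambda\cF\left[\frac{q-1}{\lambda(1+n\cF)}\right]^q.
\label{QofF}
\end{equation}
The right side increases from zero on $0<\cF<\cF_s$ and decreases for
$\cF>\cF_s$.  Hence each solution in the range (\ref{window}) has
exactly one partner with the same $Q$.  The partner has $\cF<\cF_s$ and
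a larger sphere.

\subsection{Flux that can unwind}
\label{GUTSec}

In the theory (\ref{action1}) the flux through a contractible sphere
vanishes.  This ceases to be true for $q=2$ if the Maxwell field
descends from a spontaneously broken $SU(2)$~\cite{CreSch76,BlaRam10}.
Consider
\begin{align}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\Big[&R-2\Lambda
-\frac14F^a_{MN}F^{aMN}-\frac12(D\Phi)^2-\frac\mu4(\Phi^2-v^2)^2
\nonumber\\
&-\frac12(\partial\phi)^2-2W(\phi)\Big]+I_{\rm dust}\,,
\label{action2}
\end{align}
where $\Phi$ is a triplet, $D\Phi=\partial\Phi+eA\times\Phi$, and
$e,\mu,v>0$.  The dust is neutral.  For the scalar we take the
``irrational axion'' potential of Ref.~\cite{BanDin91},
\begin{equation}
W(\phi)=w\,(2-\cos\phi-\cos\omega\phi)\,,\qquad
w>0\,,\quad\omega\notin\mathbb Q\,.
\label{W}
\end{equation}
All of this matter obeys the dominant energy condition.  Since $W\geq0$
and $W(0)=0$, the lowest vacuum energy is $\Lambda$.  In particular,
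none of the $D$-dimensional vacua has entropy greater than $N$.

We need just one property of $W$: {\em its values at nondegenerate
local minima are dense in some interval $[0,w_0]$, with $w_0>0$.}  To
see this, write $\phi=2\pi j+\xi$ with $j$ an integer.  Then
$W=w[2-\cos\xi-\cos(\omega\xi+\delta)]$, where the phases
$\delta=2\pi\omega j$ are dense modulo $2\pi$.  By the implicit
function theorem, the nondegenerate minimum at $\xi=\delta=0$ persists
for small $\delta$.  Its value is continuous in $\delta$ and vanishes
only at $\delta=0$, which proves the claim.

Now place $\phi$ at one of these minima, $\phi_*$, and take
$\Phi=(0,0,v)$ with only $A^3$ excited.  The field equations reduce to
those of (\ref{action1}), with $q=2$, $p=D-2$, and $\Lambda$ replaced by
\begin{equation}
\Lambda'=\Lambda+W(\phi_*)\,.
\end{equation}
A doublet has charge $e/2$, so the product solution defines a smooth
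$SU(2)$ connection when
\begin{equation}
Q=k/e\,,\qquad k\in\mathbb Z\,.
\label{quant}
\end{equation}
Every $SU(2)$ bundle over $S^2$ is trivial.  There is consequently a
gauge in which $A$ and $\Phi$ are smooth on the whole sphere.  In this
gauge the flux number appears as the winding of $\Phi$.

\section{Stability}
\label{StableSec}

We rely on the following result of Ref.~\cite{BDM}: for $p\geq3$ and
$q=2$ or $3$, the dS$_p\times S^q$ solutions of (\ref{action1}) have no
tachyonic Kaluza-Klein modes anywhere in the range (\ref{window}).  For
every $q$, the solutions with $\cF<\cF_s$ are unstable.  (When we speak
of stable products we exclude the marginal case $\cF=\cF_s$.)

It remains to examine the additional fields in (\ref{action2}).  We
expand in unitary gauge.  The metric and $A^3$ have the same quadratic
action as in the abelian theory.  The fluctuations of $|\Phi|$ and
$\phi$ do not mix with them, because the background values are constant
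and the potentials are stationary.  Their squared masses, $2\mu v^2$
and $2W''(\phi_*)$, are positive.  The charged vectors $A^i$, $i=1,2$,
decouple from all neutral fields by the unbroken $U(1)$ symmetry.
Their quadratic Lagrangian is
\begin{equation}
-\frac14\,(D_MA^i_N-D_NA^i_M)^2-\frac12\,e^2v^2A^i_MA^{iM}
-ec\,(A^1_{\hat1}A^2_{\hat2}-A^1_{\hat2}A^2_{\hat1})\,,
\end{equation}
where hats denote an orthonormal frame on $S^2$.

The first two terms contribute non-negatively to the conserved energy
in the static patch.  The magnitude of the last is at most
$\frac12ec\sum_{i,\hat\alpha}(A^i_{\hat\alpha})^2$.  The energy is
therefore positive definite if $c<ev^2$, which is the familiar
threshold for the condensation of charged vectors~\cite{AmbOle89}.
Since $c^2=4\Lambda'\cF$ and $\cF<1$, all the embedded solutions in the
range (\ref{window}) are perturbatively stable provided that
\begin{equation}
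4\Lambda'\leq e^2v^4\,.
\label{Wstable}
\end{equation}

\section{Deformations of Cauchy data}
\label{DeformSec}

In this section we work in the theory (\ref{action2}), and fix one of
its dS$_p\times S^2$ solutions.  The idea is that rapid expansion makes
room in the Hamiltonian constraint for any configuration of the fields.
Once a piece of the product has been assembled, the expansion can be
slowed down inside it.

\subsection{The constraints}

Let $\Sigma$ be a closed manifold of dimension $d=D-1=n+2$.  In this
section $g$ denotes its metric and $K$ its extrinsic curvature, taken
positive for expansion.  We write $X=(g,A,\Phi,\phi)$ for the
configuration, and $\Pi$ for the electric field and the scalar momenta.
The dust will always be at rest on $\Sigma$, with density $\rho$.

The Gauss law and the momentum constraint,
\begin{equation}
\nabla^jK_{ij}-\nabla_i\tr K=J_i(X,\Pi)\,,
\label{mom}
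\end{equation}
are linear and homogeneous in $(K,\Pi)$ at fixed $X$.  They are
unaffected if a constant multiple of $g$ is added to $K$.  The
Hamiltonian constraint determines the dust density:
\begin{equation}
16\pi\rho=R[g]+(\tr K)^2-K_{ij}K^{ij}-2\Lambda-{\cal E}(X,\Pi)\,,
\label{ham}
\end{equation}
where ${\cal E}/16\pi$ is the energy density of the fields.  Thus our
task is to solve the linear constraints while keeping $\rho\geq0$.  We
call such data admissible.

\subsection{Changing the expansion rate across a collar}
\label{CollarSec}

Consider a region in which $\Pi=0$ and
\begin{equation}
g=dr^2+f(r)^2d\Omega_{d_S}^2+g_Y\,,\qquad f'>0\,.
\end{equation}
Here $d_S\geq1$, and $g_Y$ is a fixed metric on a space $Y$ of
dimension $d_Y$, which may be a point.  Suppose that the data are
admissible when $K$ has eigenvalue $H_0\geq0$ in the radial and sphere
directions, and zero along $Y$.

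Let $K$ instead have eigenvalues $\kappa_r(r)$, $\kappa_S(r)$ and
$\kappa_Y(r)$ in these three sets of directions.  Only the radial
component of (\ref{mom}) is nontrivial:
\begin{equation}
d_S\,\frac{f'}f\,(\kappa_r-\kappa_S)=d_S\,\kappa_S'+d_Y\,\kappa_Y'\,.
\end{equation}
For any constant $H\geq H_0$ and any smooth nondecreasing function
$\psi(r)$ with values in $[0,1]$, it is solved by
\begin{equation}
\kappa_S=H_0+(H-H_0)\psi\,,\qquad \kappa_Y=H\psi\,,\qquad
\kappa_r=\kappa_S+\frac f{f'}
\Big(\kappa_S'+\frac{d_Y}{d_S}\,\kappa_Y'\Big)\,.
\label{collar}
\end{equation}
No eigenvalue is smaller than before, and all are non-negative.  Hence
\begin{equation}
(\tr K)^2-K_{ij}K^{ij}=\sum_{i\neq j}\kappa_i\kappa_j
\end{equation}
has not decreased.  Nothing else in (\ref{ham}) has changed, so the new
data are admissible.  They agree with the old data where $\psi\equiv0$,
and have $K=Hg$ where $\psi\equiv1$.  If the region includes a regular
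center, $f=0$, they are smooth there as long as $\psi$ is constant
nearby.

\subsection{A path to the product}
\label{PathSec}

Let $(X_0,K_0,\Pi_0)$ be any admissible data on $\Sigma$ with
$\tr K_0\geq0$.  We write the product solution in flat slicing,
\begin{equation}
ds^2=-dt^2+e^{2t/\ell}\big(dr^2+r^2d\Omega_{n-1}^2\big)
+b^2d\Omega_2^2\,.
\label{flat}
\end{equation}
Its data at $t=0$ are of the type just considered, with $f=r$, $Y=S^2$,
$H_0=1/\ell$ and $\rho=0$.

First we choose the final configuration.  Let $B$ be a ball in
$\Sigma$, and trivialize the gauge bundle over it.  A standard
two-sphere in $B$ has trivial normal bundle, so it has a tubular
neighborhood diffeomorphic to the region $r<5\ell$ of the slice $t=0$.
On this neighborhood we place the configuration $X_{\rm prod}$ of the
product, in the smooth gauge of Sec.~\ref{GUTSec}.  Let $\zeta$ be a
cutoff function supported there, with $0\leq\zeta\leq1$, and with
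$\zeta=1$ on the tube $T=\{r\leq4\ell\}$.  We define
\begin{equation}
X_1=\zeta X_{\rm prod}+(1-\zeta)X_0\,.
\end{equation}
Convex combinations of metrics are metrics, and likewise for
connections, so $X_1$ is a smooth configuration.  The Higgs field
vanishes somewhere outside $T$; its zeros are the monopoles on which
the flux ends.

The path has four steps, in each of which $s$ runs from $0$ to $1$.
They involve a constant $H\geq1/\ell$.
\begin{enumerate}
\item Keep $X_0$ and $\Pi_0$, and set $K=K_0+sHg_0$.  The linear
constraints continue to hold, and $16\pi\rho$ grows by
$2(d-1)sH\tr K_0+d(d-1)s^2H^2\geq0$.

\item Keep $X_0$, and set $K=Hg_0+(1-s)K_0$ and $\Pi=(1-s)\Pi_0$.  The
linear constraints hold by superposition.

\item Set $X_s=(1-s)X_0+sX_1$, with $K=Hg_s$ and $\Pi=0$.  The linear
constraints hold identically.

\item Keep $X_1$, and keep $K=Hg_1$ outside $T$.  Choose a
nondecreasing $\psi$ that vanishes for $r\leq2\ell$ and equals one for
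$r\geq3\ell$.  Inside $T$ use (\ref{collar}), with $\psi$ replaced by
$1-s(1-\psi)$.  These data are admissible by Sec.~\ref{CollarSec}.
\end{enumerate}
In the second and third steps,
\begin{equation}
16\pi\rho=d(d-1)H^2+O(H)\,,
\end{equation}
uniformly on the compact set $[0,1]\times\Sigma$.  Thus the entire path
is admissible if $H$ is large enough.  It becomes smooth if we
reparametrize it to be stationary near the junctions.

The final data coincide with those of (\ref{flat}) for $r\leq2\ell$.
By local existence and geometric uniqueness for the Cauchy
problem~\cite{ChoBru09}, their maximal development contains an
isometric copy of the future domain of dependence of the region
$r<2\ell$ in the product.  Now the past of the whole worldline of a
comoving observer at $r=0$ lies in $r<\ell e^{-t/\ell}$.  For $t\geq0$,
this set and its boundary are inside that domain of dependence.  The
observer therefore lives forever and has exactly the event horizon of
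the product, no matter how the rest of $\Sigma$ evolves.

\subsection{Staying within $\mathbf{dS^+}$}
\label{StaySec}

Now let the initial data be a round slice of dS$_D$ at global time
$t_0>0$.  It has radius $\varrho=L\cosh(t_0/L)$, and $K_0=H_0g_0$ with
$H_0=L^{-1}\tanh(t_0/L)$.  The event horizon of the observer at the
north pole meets the slice at polar angle
\begin{equation}
\chi_h=\int_{t_0}^\infty\frac{dt}{L\cosh(t/L)}<\frac\pi2\,.
\end{equation}
Choose angles $\chi_h<\chi_0<\chi_1<\pi/2$, and put $B$ in the southern
hemisphere.

In the northern hemisphere $f'>0$, so Sec.~\ref{CollarSec} applies with
$Y$ a point and $H\geq H_0$.  Let $\psi$ rise from zero to one between
$\chi_0$ and $\chi_1$.  We replace the first two steps by
(\ref{collar}) with the profile $s\psi$, continued by
$K=[H_0+s(H-H_0)]g_0$ for $\chi\geq\chi_1$.  At $s=1$ we have $K=Hg_0$
on $B$.  The third and fourth steps are then carried out inside $B$
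alone.

The cap $\chi\leq\chi_0$ is never touched, and its domain of dependence
contains all later causal diamonds of the polar observer.  Every
spacetime on the path is thus in $\mathbf{dS^+}$, and the last one
belongs to $\cC_0$.

\subsection{Uniform bounds}
\label{BoundSec}

In Sec.~\ref{EntropySec} we will let $\ell$ grow without limit, by
varying $\phi_*$ at fixed $k$ with $\Lambda'<4\Lambda$.  Let us verify
that this does not force the data to become Planckian.  We use the
freedom to start from a slice of very large radius $\varrho$.

Write $g_0=\varrho^2\hat g_0$.  Fix the angles $\chi_0$ and $\chi_1$,
the tube, the cutoff functions, and a metric $\hat g_1$ that equals
$\hat g_0$ outside $B$ and makes $T$ the product of a unit ball and a
unit $S^2$.  We split the third step in two.  First we interpolate
linearly to $\varrho^2\hat g_1$ and to the final matter fields.  For
any given $\phi_*$, the curvature and all gradient and magnetic energy
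densities tend to zero as $\varrho\to\infty$.  Since $|\Phi|\leq v$
throughout, the potentials contribute at most $\mu v^4/4+8w$ to
${\cal E}$.

The tube is now the region $r\leq\varrho$.  Next we shrink its
two-sphere, giving it the radius
\begin{equation}
\beta(r)=\beta_0+(\varrho-\beta_0)\,\hat\psi(r/\varrho)\,.
\end{equation}
Here $\hat\psi$ is a fixed function rising from zero to one on
$[\frac12,\frac34]$, and $\beta_0$ decreases from $\varrho$ to $b$.  We
have $\beta\geq b$, $\beta'=O(1)$ and $\beta''=O(1/\varrho)$.  The
nonzero sectional curvatures, $-\beta''/\beta$, $-\beta'/(r\beta)$ and
$(1-\beta'^2)/\beta^2$, are therefore $O(1/b^2)$.  The magnetic term in
${\cal E}$ is $Q^2/(2\beta^4)\leq c^2/2$.  Both bounds are
$O(\Lambda)$.

Finally we perform the fourth step with the collar at
$\varrho/4\leq r\leq\varrho/3$, taking $\varrho\geq8\ell$.  In both
collars $f\psi'/f'=O(1)$, so $K=O(H)$.  It suffices to take
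\begin{equation}
H^2=O(\mu v^4+w+\Lambda)\,.
\end{equation}
The same scale bounds the intrinsic curvature, the square of the
extrinsic curvature, and all energy densities along the path.  The
implied constants do not depend on $\ell$ or $\phi_*$.

\section{Evolution from de~Sitter infinity}
\label{EvolveSec}

We now return to the theory (\ref{action1}), with any $p\geq3$ and
$q\geq2$.  We fix $Q$ at the value belonging to a product in the range
(\ref{window}).

\subsection{Homogeneous solutions}

Consider the metric
\begin{equation}
ds^2=-dt^2+a(t)^2d\Omega_n^2+b(t)^2d\Omega_q^2\,,
\label{cosmo}
\end{equation}
and define $H_a=\dot a/a$, $H_b=\dot b/b$ and $\theta=nH_a+qH_b$.  The
form equations hold identically.  With $\cF(b)$ as in (\ref{Fdef}), the
evolution equations are
\begin{align}
\dot H_a+\theta H_a&=G_a\equiv\lambda\,[1-(q-1)\cF(b)]-\frac{n-1}{a^2}\,,
\label{eqa}\\
\dot H_b+\theta H_b&=G_b\equiv\lambda\,[1+n\cF(b)]-\frac{q-1}{b^2}\,.
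\label{eqb}
\end{align}
They preserve the constraint
\begin{equation}
n(n-1)\Big(H_a^2+\frac1{a^2}\Big)+2nqH_aH_b+q(q-1)H_b^2=U(b)\,,
\label{con}
\end{equation}
where $U(b)=2\Lambda[1+\cF(b)]-q(q-1)/b^2$.

It is convenient to use the scale factor and potential of the
$p$-dimensional Einstein frame.  Set $\nu=q/(n-1)$, $\sigma=(D-2)\nu$,
and
\begin{equation}
\alpha=ab^\nu\,,\qquad h=\frac{\dot\alpha}\alpha\,,\qquad
V=b^{-2\nu}U\,,\qquad E=V+\sigma b^{-2\nu}H_b^2\,.
\end{equation}
Differentiation gives $b\,dV/db=-2\sigma b^{-2\nu}G_b$.  Completing the
square in (\ref{con}), and using (\ref{eqb}) together with
$\theta+\nu H_b=nh$, we find
\begin{equation}
n(n-1)\big(b^{-2\nu}h^2+\alpha^{-2}\big)=E\,,\qquad
\dot E=-2n\sigma\,b^{-2\nu}\,h\,H_b^2\,.
\label{energy}
\end{equation}

The zeros of $G_b$ are the two products with flux $Q$.  We denote the
radii of the one in the range (\ref{window}) by $b_-,\ell_-$, and those
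of its partner by $b_+,\ell_+$, so that $b_-<b_+$.  At these points
\begin{equation}
b\,\frac{dG_b}{db}=2\lambda\Big(1-\frac{\cF}{\cF_s}\Big)\,,\qquad
U=\frac{n(n-1)}{\ell_\pm^2}>0\,.
\label{crit}
\end{equation}
Thus $G_b$ is negative between its zeros and positive outside them.
The potential falls from $+\infty$ at $b=0$ to a minimum $V_->0$ at
$b_-$, rises to a maximum $V_+$ at $b_+$, and then decreases to zero.
In particular $U>0$ for all $b$.

\subsection{Capture and decompactification}
\label{FateSec}

We need sufficient conditions for two kinds of late-time behavior.
First, {\em the solution converges to the product at $b_-$ if, at some
time $t_1$,}
\begin{equation}
h>0\,,\qquad b<b_+\,,\qquad E<V_+\,,\qquad \alpha^2>n(n-1)/V_-\,.
\label{capture}
\end{equation}
As long as $h>0$, $E$ cannot increase and $\alpha$ grows.  The
inequality $V\leq E(t_1)<V_+$ confines $b$ to a compact subinterval of
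$(0,b_+)$, and $H_b$ is bounded.  On this interval $E\geq V\geq V_-$,
so (\ref{energy}) gives
\begin{equation}
b^{-2\nu}h^2\geq\frac{V_-}{n(n-1)}-\frac1{\alpha(t_1)^2}>0\,.
\end{equation}
Hence $h$ remains between two positive constants, and the solution
exists for all $t>t_1$.  Because $E$ is bounded below,
$\int^\infty H_b^2\,dt$ converges.  The field equations show that
$\dot H_b$ and $\ddot H_b$ are bounded.  It follows that $H_b\to0$, and
then that $\dot H_b\to0$.  By (\ref{eqb}), $G_b\to0$, which forces
$b\to b_-$.  Since $a\to\infty$, the constraint gives $H_a\to1/\ell_-$.

Second, {\em the solution approaches dS$_D$ along every comoving
worldline if, at some time $t_1$,}
\begin{equation}
H_a>0\,,\qquad H_b>0\,,\qquad b>b_+\,,\qquad G_a>0\,.
\label{escape}
\end{equation}
While both spheres expand, $G_a$ increases toward a limit no greater
than $\lambda$, and $G_b$ stays between two positive constants.
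Neither $H_a$ nor $H_b$ can then reach zero, where its derivative would
be positive.  Both are bounded above, since
$\dot H_a\leq G_a-nH_a^2$ and $\dot H_b\leq G_b-qH_b^2$.  The solution
therefore exists for all $t>t_1$.  With $\theta$ bounded, (\ref{eqa})
and (\ref{eqb}) also bound $H_a$ and $H_b$ away from zero.  Thus $a$
and $b$ diverge and $G_a,G_b\to\lambda$.  The combinations
\begin{equation}
\dot\theta+\theta^2=nG_a+qG_b\,,\qquad
\frac d{dt}(H_a-H_b)+\theta\,(H_a-H_b)=G_a-G_b
\end{equation}
now imply $\theta^2\to(D-1)\lambda$ and $H_a-H_b\to0$.  Since
$\lambda=(D-1)/L^2$, both expansion rates tend to $1/L$.  Their
derivatives and the spatial curvatures tend to zero.  Around any
comoving worldline the metric therefore converges smoothly, on compact
sets, to dS$_D$ in flat slicing.  So do the causal diamonds of that
worldline, and the spacetime is in $\mathbf{dS^+}$.

\subsection{Joining the two through a bounce}
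\label{BounceSec}

For any $b_0>0$ and any real $y_0$, the constraint is solved at $t=0$
by
\begin{equation}
b=b_0\,,\qquad H_b=y_0\,,\qquad h=0\,,\qquad
a^2=\frac{n(n-1)}{U(b_0)+\sigma y_0^2}\,.
\label{family}
\end{equation}
This is a smooth, connected family of Cauchy data.  Time reversal acts
on it by $y_0\to-y_0$.  The points $(b_0,y_0)=(b_\pm,0)$ give the two
products, with $a=\ell_\pm\cosh(t/\ell_\pm)$.

Take $(b_0,y_0)=(b_+,-\epsilon)$ with $\epsilon>0$ small.  On any fixed
interval of time, $\ln(b/b_+)=-\epsilon u+O(\epsilon^2)$, where
\begin{equation}
\ddot u+\theta_0\dot u=m^2u\,,\qquad
\theta_0=\frac n{\ell_+}\tanh\frac t{\ell_+}\,,\qquad
u(0)=0\,,\quad\dot u(0)=1\,.
\label{lin}
\end{equation}
Here $m^2=b\,dG_b/db$ at $b_+$, which is positive by (\ref{crit}).
Since $\cosh^n(t/\ell_+)\,\dot u$ increases while $u>0$, both $u$ and
$\dot u$ are positive for all $t>0$.  Their ratio $z=\dot u/u$ obeys
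\begin{equation}
\dot z=m^2-z^2-\theta_0z\,.
\end{equation}
Whenever $z\geq m$ we have $\dot z\leq-m\theta_0$, and $\theta_0$ is
positive and increasing.  Hence $z$ falls below $m$ in a finite time
and stays there.

Choose $t_1>0$ so late that $z(t_1)<m$, and that
$\alpha(t_1)^2>n(n-1)/V_-$ in the unperturbed solution.  At this time
\begin{equation}
E-V_+=\sigma b_+^{-2\nu}\,\epsilon^2\,(\dot u^2-m^2u^2)+O(\epsilon^3)\,,
\end{equation}
which is negative for small $\epsilon$.  Moreover $b<b_+$ and $h>0$.
All of the conditions (\ref{capture}) hold, so the future of the
solution is the product at $b_-$.

Its past is the future of the data $(b_+,+\epsilon)$.  For these,
$b>b_+$ and $H_b>0$ at $t_1$.  The other two conditions in
(\ref{escape}) hold by continuity, because the unperturbed solution has
$H_a(t_1)>0$ and $G_a\geq1/\ell_+^2$.  Thus every comoving observer
begins in dS$_D$.

The expansion rates and their derivatives are bounded for all $t$, and
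$a$ and $b$ are bounded away from zero.  The curvature is therefore
bounded.  Conservation of the angular momenta on the two spheres shows
that $t$ changes at a bounded rate with affine parameter along any
geodesic, so the spacetime is geodesically complete.  No fine-tuning is
involved: since (\ref{capture}) and (\ref{escape}) are strict
inequalities, all nearby homogeneous data behave in the same way.

Finally, take $(b_0,y_0)=(b_+e^\epsilon,0)$.  Now
$\ln(b/b_+)=\epsilon u+O(\epsilon^2)$, where $u$ solves the equation in
(\ref{lin}) with $u(0)=1$ and $\dot u(0)=0$.  Again $u,\dot u>0$ for
$t>0$, and (\ref{escape}) holds at $t_1$ for small $\epsilon>0$.  This
solution is time-symmetric, so it lies in $\mathbf{dS^\pm}$.  Lowering
$b_0$ to $b_-$ in (\ref{family}) deforms it smoothly into the exact
product.

\section{Entropy}
\label{EntropySec}

In both constructions the observer is comoving in a metric of the form
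(\ref{flat}) or (\ref{cosmo}), with $b$ converging and $H_a\to1/\ell$.
Let $\chi$ be the comoving distance from the observer in the $n$ large
dimensions, and let
\begin{equation}
\eta(t)=\int_t^\infty\frac{dt'}{a(t')}\,.
\end{equation}
No signal sent at time $t$ from $\chi\geq\eta(t)$ reaches the observer.
A signal from $\chi<\eta(t)$ can reach $\chi=0$ in finite time, and can
then cross the $S^q$ in finite time.  At late times the event horizon
is thus the surface $\chi=\eta(t)$, with topology $S^{p-2}\times S^q$.

This horizon can also be probed.  Signals emitted by the observer can
cover the $S^q$ by some time $t_2$, and subsequently reach
$\chi=\eta(t_2)-\eta(t)$, which exceeds $\eta(t)$ for large $t$.  At
late times, therefore, the whole interior of the horizon lies in the
observer's causal diamond.  Since $a\eta\to\ell$, the entropy is
\begin{equation}
S=\frac14\,\Omega_{p-2}\,\Omega_q\,\ell^{\,p-2}\,b^q\,.
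\label{S}
\end{equation}
This holds exactly in Sec.~\ref{DeformSec}, and in the limit
$t\to\infty$ in Sec.~\ref{EvolveSec}.

Consider first the theory (\ref{action1}), with $q=2$ or $3$.  The
final state is stable throughout the range (\ref{window}), and
(\ref{S}) diverges as $\cF\to\cF_m$ at fixed $\Lambda$.  The observers
of Sec.~\ref{BounceSec} thus begin in a static patch of entropy $N$ and
end in one whose entropy is as large a multiple of $N$ as we wish.
Their spacetime is a smooth deformation of a member of
$\mathbf{dS^\pm}$.  The three conditions of Sec.~\ref{ClassSec} are
therefore incompatible in the very theory studied in Ref.~\cite{BDM}.
Taking $q=2$ covers every $D\geq5$.

Next consider the theory (\ref{action2}), where the flux is quantized.
For $q=2$ we have $n+1=D-2$, and (\ref{QofF}) and (\ref{quant}) become
\begin{equation}
\frac{k\sqrt{\Lambda'}}e=\frac{(n+1)\sqrt\cF}{1+n\cF}
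=1+\frac{(1-\sqrt\cF)(n\sqrt\cF-1)}{1+n\cF}\,.
\label{kF}
\end{equation}
On the stable range $1/n<\cF<1$ the right side decreases monotonically
to one.  Hence there is a solution in this range whenever
$k\sqrt{\Lambda'}/e$ is slightly greater than one, and $\ell\to\infty$
as this ratio approaches one.

Suppose that
\begin{equation}
0<\Lambda<\min\Big\{\frac{e^2}4\,,\ \frac{e^2v^4}{16}\,,\
\frac{w_0}3\Big\}\,,
\end{equation}
and let $k$ be the integer part of $e/\sqrt\Lambda$.  Then $k\geq2$ and
$\Lambda\leq e^2/k^2<9\Lambda/4$.  By Sec.~\ref{GUTSec}, the available
values of $\Lambda'$ are dense in $[\Lambda,4\Lambda]$, and all values
in this interval obey (\ref{Wstable}).  We may therefore choose a
sequence of minima $\phi_*$ along which $\Lambda'$ decreases to
$e^2/k^2$.  The corresponding products are stable, and their entropy
(\ref{S}) diverges.  By Sec.~\ref{StaySec}, each of them is seen by an
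eternal observer in some spacetime of $\cC_0$.  This proves our main
result: {\em in a single theory, at a single value of $\Lambda$, the
observable entropy on $\cC_0$ has no upper bound.}  By
Sec.~\ref{PathSec}, the same is true of the deformations of any
admissible data with $\tr K\geq0$, on any closed manifold.

If the scalar $\phi$ is omitted, then $\Lambda'=\Lambda$, and we take
$k$ to be the smallest integer greater than $e/\sqrt\Lambda$.  The left
side of (\ref{kF}) exceeds one by at most $\sqrt\Lambda/e$.  For small
$\Lambda$ there is thus a stable solution with
$1-\cF=O(\sqrt\Lambda/e)$.  By (\ref{radii}) and (\ref{S}),
\begin{equation}
\frac SN\geq C_D\Big(\frac e{\sqrt\Lambda}\Big)^{(D-4)/2},
\end{equation}
where $C_D>0$ depends only on $D$.  Since
$N\propto\Lambda^{-(D-2)/2}$, at fixed gauge coupling this reads
\begin{equation}
S\gtrsim N^{\,1+\frac{D-4}{2(D-2)}}\,.
\end{equation}
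The exponent is $7/6$ in five dimensions and $5/4$ in six.  Thus an
ordinary broken $SU(2)$ theory with dust violates the bound on $\cC_0$
by a power of $N$, with no tuning of parameters.

\section{Conclusions}
\label{ConclSec}

We have shown that, for $D>4$, the counterexamples to the $N$-bound
cannot in general be set aside as a separate sector.  In gravity with
a two-form or three-form flux, they are smooth deformations of
$\mathbf{dS^\pm}$ spacetimes, and they arise by nonsingular evolution
from a de~Sitter past.  When the flux can end on monopoles, they can be
reached from empty de~Sitter space without changing the topology and
without leaving $\mathbf{dS^+}$.

Reference~\cite{BDM} established that the value of $\Lambda$ does not
bound the observable entropy.  We now see that $\Lambda$, the spatial
topology, the fluxes, the presence of a de~Sitter future, and
continuous connection to de~Sitter space do not bound it even when they
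are imposed together.

Our arguments are classical.  The final states are stable in the
perturbative sense of Ref.~\cite{BDM}.  We have not studied their
quantum decay, nor inhomogeneous perturbations of the bouncing
solutions.  The deformations of Sec.~\ref{DeformSec} are finite, so
they do not conflict with the stability of de~Sitter space, and the
resulting spacetimes may well have singularities in the past of
$\Sigma$ or beyond the two observers' horizons.  Both constructions
require $p\geq3$ and say nothing about $D=4$.

Two possibilities remain for a theory with $e^N$ states in higher
dimensions.  It may forbid the matter or the configurations that we
have used, although they involve only standard fields at densities that
can be far below the Planck scale.  Or it may describe a class of
observers instead of a class of spacetimes, namely those who themselves
end in the lowest de~Sitter vacuum.  None of the large horizons we have
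found belongs to such an observer.  In that case, however,
Sec.~\ref{EvolveSec} shows that the restriction must refer to the
observer's future: beginning in empty de~Sitter space places no limit
on the entropy that will eventually be seen.

\end{document}
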